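# A short proof of the limit theorem for partial match queries in random quadtrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin, Neininger and Sulzbach proved that the rescaled cost of a partial match query in a random quadtree, viewed as a function of the query line, converges in distribution to a continuous process. We give a short, self-contained proof by induction on moments of real random variables. It also gives almost sure uniform convergence, which they conjectured, with an explicit rate.

## 1. Introduction

Let $P=(P_1,P_2,\dots)$ be independent uniform points of $[0,1]^2$. Starting with the square as a single cell, insert the points in order. The point $P_i$ falls in a cell $R_i$ and cuts it into four by a horizontal and a vertical segment. The cost of the partial match query at $s\in[0,1]$ is

$$C_n(s)=\#\{i\le n: R_i \text{ meets the line } x=s\},$$

taken right-continuous in $s$. Thus $0\le C_n\le n$, and $C_n$ is a step function that can jump only at the abscissae of $P_1,\dots,P_n$. Put

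$$\beta=\frac{\sqrt{17}-3}{2},\qquad h(s)=(s(1-s))^{\beta/2},\qquad K_1=\frac{\Gamma(2\beta+2)\Gamma(\beta+2)}{2\Gamma(\beta+1)^3\Gamma(\beta/2+1)^2}.$$

Note that $(\beta+1)(\beta+2)=4$ and $1/2<\beta<1$. We write $\|X\|_p=(\mathbf E|X|^p)^{1/p}$.

### Previous results

Flajolet, Gonnet, Puech and Robson [8] found the mean cost of a uniformly random query:

$$\int_0^1 \mathbf E C_n(s)\,ds=\kappa n^\beta+O(1),\qquad \kappa=\frac{\Gamma(2\beta+2)}{2\Gamma(\beta+1)^3}=K_1\int_0^1h(s)\,ds. \tag{1}$$

Curien and Joseph [6] proved that $n^{-\beta}\mathbf EC_n(s)\to K_1h(s)$ for each fixed $s$.

Broutin, Neininger and Sulzbach [1, Theorem 1] showed that $C_n/(K_1n^\beta)$ converges in distribution, as a process, to a random continuous function $Z$. The full proof, in [2], has three substantial parts:

- a construction of $Z$ as a uniform limit;
- a uniform version of the Curien–Joseph theorem with a rate, using Poissonization, a Markov chain coupling and a separate analysis near the boundary;
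- the functional contraction method of Neininger and Sulzbach [9], based on Zolotarev metrics on function spaces.

Building on these results, Curien [5] proved almost sure convergence for fixed $s$ and uniform convergence in probability, in the continuous-time model. Broutin and Sulzbach [4] extended uniform convergence, in probability and with moments, to range queries. Their proof also relies on [2].

### What is new

**Theorem.** *There is a random continuous function $Z$ on $[0,1]$, determined by $P$ and with $\mathbf EZ(s)=h(s)$, such that for all $p\ge1$ and $\varepsilon>0$,*

$$\Big\|\sup_{s\in[0,1]}\big|C_n(s)-K_1n^\beta Z(s)\big|\Big\|_p=O(n^{1/2+\varepsilon}). \tag{2}$$

*Moreover, for every $\varepsilon>0$, almost surely,*

$$\sup_{s\in[0,1]}\Big|\frac{C_n(s)}{K_1n^\beta}-Z(s)\Big|=O\big(n^{-(\beta-1/2)+\varepsilon}\big). \tag{3}$$

*In particular, $C_n/(K_1n^\beta)\to Z$ in distribution in $\mathcal D[0,1]$ with the supremum norm.*

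The last sentence is the main theorem of [1], and the main contribution of this paper is its proof. Statement (3) gives, for $C_n$, the almost sure uniform convergence conjectured in [1] and raised as an open question in [5]. I have not found (2) or (3) in the literature.

The proof bounds all moments of $C_n(s)-K_1n^\beta Z(s)$ for a single $s$, by induction on $n$. The bounds are of order $\sqrt n$, which is a power of $n$ smaller than $n^\beta$. A union bound over a polynomial grid then handles the supremum. No probability metric, tightness argument, Poissonization, ergodic theorem or boundary analysis is needed.

We use only textbook tools: martingale convergence, Kolmogorov's continuity criterion, and the bound $O(\sqrt n)$ on the $L^p$ norms of a centred binomial variable. For completeness, the classical formula (1) is reproved in the appendix.

**Borrowed ideas.** The martingale in Section 3 is that of [1]. The function $h$, the density (11) and its lower bound appear in [6], where the lower bound is used to build a coupling. Here we observe that it gives a contraction in a single step. For random triangulations of the disk, Curien and Le Gall [7] obtained continuity of the limit from Kolmogorov's criterion, and Broutin and Sulzbach [3] obtained almost sure convergence from $L^p$ rates. Induction on the order of moments is a standard device in the analysis of algorithms.

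## 2. Preliminaries

### Decomposition at the root

Write $P_1=(U,V)$. The four quadrants have areas

$$A_1=UV,\quad A_2=U(1-V),\quad A_3=(1-U)V,\quad A_4=(1-U)(1-V).$$

Let $\mathcal G$ be the σ-field generated by $U$, $V$ and the labels of the quadrants in which $P_2,P_3,\dots$ fall. The points in quadrant $j$, rescaled to the unit square, form a sequence $P^{(j)}$. These four sequences are independent copies of $P$, independent of $\mathcal G$. A superscript $(j)$ marks an object built from $P^{(j)}$.

Let $I_j$ be the number of points among $P_2,\dots,P_n$ in quadrant $j$. Given $(U,V)$, it is binomial with parameters $n-1$ and $A_j$.

For $s\in[0,1]$, let $s_j$ be the fraction of quadrant $j$ lying to the left of the line $x=s$:

$$s_1=s_2=\min\Big(\frac sU,1\Big),\qquad s_3=s_4=\max\Big(\frac{s-U}{1-U},0\Big).$$

Then $\sum_jA_js_j=s$. The line crosses the quadrants $j\in J$, where $J=\{1,2\}$ if $s<U$ and $J=\{3,4\}$ otherwise. For $j\notin J$ we have $s_j\in\{0,1\}$.

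The two crossed quadrants have the same value $s_j=:S$ and the same width $W$. Their areas are $WV$ and $W(1-V)$, and $V$ is independent of $(W,S)$. For $n\ge1$ and $r>0$,

$$C_n(s)=1+\sum_{j\in J}C^{(j)}_{I_j}(S), \tag{4}$$

$$\mathbf EW^r=\int_s^1u^r\,du+\int_0^s(1-u)^r\,du=\frac{2-s^{r+1}-(1-s)^{r+1}}{r+1}. \tag{5}$$

### A moment inequality

Define

$$[X]_1=|\mathbf EX|,\qquad [X]_p=\|X\|_p\quad(p=2,3,\dots).$$

For $p=1$ the absolute value is *outside* the expectation.

**Lemma 1.** *If $p\ge2$ is an integer and $X_1,\dots,X_m\in L^p$ are independent, then*

$$\mathbf E\Big|\sum_jX_j\Big|^p\le\sum_j[X_j]_p^p+\Big(\sum_j[X_j]_{p-1}\Big)^p.$$

*Proof.* For $p=2$, expand the square. For $p\ge3$, expand $(\sum_j|X_j|)^p$. The pure powers give the first sum. Every other monomial $\prod_j|X_j|^{k_j}$ has all $k_j\le p-1$, so its mean is at most $\prod_j\|X_j\|_{p-1}^{k_j}$. ∎

## 3. The limit process

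**Lemma 2.** *There is a random continuous function $Z$, determined by $P$, with $Z(0)=Z(1)=0$ and $\mathbf EZ(s)=h(s)$, such that*

$$H:=\sup_{s\ne t}\frac{|Z(t)-Z(s)|}{|t-s|^{1/4}}$$

*has finite moments of all orders and, for each $s$, almost surely,*

$$Z(s)=\sum_{j\in J}A_j^\beta Z^{(j)}(S). \tag{6}$$

*Proof.* Set $Z_0=h$ and

$$Z_{k+1}(s)=\sum_{j=1}^4A_j^\beta Z_k^{(j)}(s_j). \tag{7}$$

Every $Z_k$ vanishes at $0$ and $1$, so only the terms $j\in J$ contribute.

*Martingale property.* The quantity $W^2S(1-S)$ equals $s(U-s)$ if $s<U$, and $(s-U)(1-s)$ otherwise. Hence

$$\mathbf EZ_1(s)=\frac2{\beta+1}\left(\int_s^1(s(u-s))^{\beta/2}du+\int_0^s((s-u)(1-s))^{\beta/2}du\right)=\frac{4h(s)}{(\beta+1)(\beta+2)}=h(s).$$

Unfolding (7) gives $Z_k(s)=\sum_R\operatorname{area}(R)^\beta h(s_R)$. The sum is over the $4^k$ cells of depth $k$, and $s_R$ is the fraction of $R$ to the left of the line. Given the cells of depth at most $k$, each cell of depth $k$ is cut at a uniform point. Applying $\mathbf EZ_1=h$ in each cell shows that $(Z_k(s))_{k\ge0}$ is a martingale with mean $h(s)$.

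*Increments.* We claim that for each integer $p\ge1$ there is a constant $b_p$ such that

$$[Z_k(t)-Z_k(s)]_p\le b_p|t-s|^{\beta/2}\qquad\text{for all }k,s,t. \tag{8}$$

Since $|h(t)-h(s)|\le|t-s|^{\beta/2}$, we can take $b_1=1$. Let $p\ge2$ and assume (8) for $p-1$. Put $\rho=2/(2\beta+1)<1$, and choose $b_p\ge1$ with

$$\rho\, b_p^p+(4b_{p-1})^p\le b_p^p.$$

Then (8) holds for $k=0$. Assume it for $k$, and let $\delta=t-s>0$. The numbers $\theta_j=A_j(t_j-s_j)/\delta$ are nonnegative and sum to $1$. Moreover,

$$A_j^\beta(t_j-s_j)^{\beta/2}=w_j\,\delta^{\beta/2},\qquad\text{where } w_j=(A_j\theta_j)^{\beta/2}\le1.$$

Since $2\beta>1$, we have $\sum_j\theta_j^{2\beta}\le1$. So Cauchy–Schwarz gives

$$\mathbf E\sum_jw_j^p\le\mathbf E\sum_jA_j^\beta\theta_j^\beta\le\Big(\mathbf E\sum_jA_j^{2\beta}\Big)^{1/2}=\rho.$$

Apply Lemma 1, conditionally on $\mathcal G$, to the four variables $A_j^\beta\big(Z_k^{(j)}(t_j)-Z_k^{(j)}(s_j)\big)$. Taking expectations,

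$$\mathbf E|Z_{k+1}(t)-Z_{k+1}(s)|^p\le\big(\rho\, b_p^p+(4b_{p-1})^p\big)\delta^{\beta p/2}\le b_p^p\,\delta^{\beta p/2}.$$

This proves (8).

*The limit.* By (8) with $t=0$, the martingale $Z_k(s)$ is bounded in every $L^p$. It therefore converges almost surely and in every $L^p$. Its limit $Z(s)$ has mean $h(s)$ and satisfies

$$\|Z(t)-Z(s)\|_p\le b_p|t-s|^{\beta/2}\qquad(p\ge2).$$

By Kolmogorov's criterion [10, Theorem I.2.1], for $p>2/\beta$ this bound yields a continuous modification whose $\alpha$-Hölder constant lies in $L^p$ whenever $0<\alpha<\beta/2-1/p$. We use this modification. Since $\beta/2>1/4$, we may take $\alpha=1/4$ for all large $p$.

Finally, $S$ is independent of $P^{(j)}$, so $Z_k^{(j)}(S)\to Z^{(j)}(S)$ almost surely by Fubini's theorem. Letting $k\to\infty$ in (7) gives (6). ∎

## 4. The error at a fixed line

Let $D_n(s)=C_n(s)-K_1n^\beta Z(s)$, so that $D_0=0$.

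**Proposition 3.** *For each integer $p\ge1$ there is a constant $B_p$ such that*

$$[D_n(s)]_p\le B_p\sqrt n\qquad\text{for all }n\ge0,\ s\in[0,1].$$

*Proof.* By (4) and (6), for $n\ge1$,

$$D_n(s)=\sum_{j\in J}D^{(j)}_{I_j}(S)+T,\qquad T=1+K_1\sum_{j\in J}\big(I_j^\beta-(nA_j)^\beta\big)Z^{(j)}(S). \tag{9}$$

We have $|Z^{(j)}(S)|\le H^{(j)}$, and $|x^\beta-y^\beta|\le1+|x-y|$ for $x,y\ge0$. Also, $\|I_j-nA_j\|_p=O(\sqrt n)$, for example by Hoeffding's inequality, and $H^{(j)}$ is independent of $\mathcal G$. So there are constants $c_p$, independent of $n$ and $s$, with

$$\|T\|_p\le c_p\sqrt n. \tag{10}$$

We argue by induction on $p$ and, for each $p$, by induction on $n$. The case $n=0$ is trivial.

**The case $p=1$.** Let $e_k(y)=\mathbf ED_k(y)$. By (1), there is a constant $c_0$ with $|\int_0^1e_k(y)\,dy|\le c_0$ for all $k$. Set $B_1=25(2c_0+c_1)$, and assume that $|e_k(y)|\le B_1\sqrt k$ for all $k<n$ and all $y$. Define

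$$g(a,y)=\sum_{k=0}^{n-1}\binom{n-1}ka^k(1-a)^{n-1-k}e_k(y).$$

Then, using Jensen's inequality for the first bound,

$$|g(a,y)|\le B_1\sqrt{na},\qquad\Big|\int_0^1g(a,y)\,dy\Big|\le c_0.$$

By (9) and the symmetry $V\leftrightarrow1-V$,

$$e_n(s)=2\,\mathbf Eg(WV,S)+\mathbf ET.$$

Let $\sigma=\min(s,1-s)$. We claim that *the law of $(WV,S)$ dominates Lebesgue measure on $[0,\sigma]\times[0,1]$.* This is trivial if $\sigma=0$, so let $0<s<1$. On $\{U>s\}$ we have $(WV,S)=(UV,s/U)$. The inverse map is $(a,y)\mapsto(s/y,ay/s)$, with Jacobian $1/y$ in absolute value. The event $\{U<s\}$ is symmetric. So $(WV,S)$ has the following density on $(0,1)^2$:

$$\frac1y\,\mathbf 1\{ay<s<y\}+\frac1{1-y}\,\mathbf 1\{a(1-y)<1-s<1-y\}. \tag{11}$$

It is at least $1$ when $a<\sigma$ and $y\ne s$, which proves the claim.

Split the law of $(WV,S)$ into this Lebesgue part and a nonnegative remainder. Use the second bound on $g$ for the Lebesgue part, and the first bound for the remainder. This gives

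$$2\,|\mathbf Eg(WV,S)|\le2c_0+\lambda B_1\sqrt n,\qquad \lambda:=2\,\mathbf E\sqrt{WV}-2\int_0^\sigma\!\sqrt a\,da.$$

By (5), $\mathbf E\sqrt V=2/3$ and $(1-\sigma)^{3/2}\ge1-\frac32\sigma$,

$$\lambda=\frac89\Big(2-(1-\sigma)^{3/2}-\frac52\sigma^{3/2}\Big)\le\frac89\Big(1+\frac32\sigma-\frac52\sigma^{3/2}\Big)\le\frac89\cdot\frac{27}{25}=\frac{24}{25}.$$

The last inequality holds because the bracket is maximal at $\sqrt\sigma=2/5$. Therefore

$$|e_n(s)|\le\Big(\frac{24}{25}B_1+2c_0+c_1\Big)\sqrt n=B_1\sqrt n.$$

**The case $p\ge2$.** Choose $B_p$ so large that

$$\Big(\tfrac34B_p^p+(2B_{p-1})^p\Big)^{1/p}+c_p\le B_p,$$

and assume the bound for all $k<n$. By (5),

$$\mathbf E\sum_{j\in J}(I_j/n)^{p/2}\le\mathbf E\sum_{j\in J}I_j/n\le\mathbf EW\le\frac34.$$

Lemma 1, applied conditionally on $\mathcal G$, now gives

$$\mathbf E\Big|\sum_{j\in J}D^{(j)}_{I_j}(S)\Big|^p\le B_p^p\,\mathbf E\sum_{j\in J}I_j^{p/2}+(2B_{p-1}\sqrt n)^p\le\Big(\tfrac34B_p^p+(2B_{p-1})^p\Big)n^{p/2}.$$

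By (9), (10) and Minkowski's inequality, $\|D_n(s)\|_p\le B_p\sqrt n$. ∎

## 5. Proof of the theorem

It suffices to prove (2) for integers $p\ge2$. Cut $[0,1]$ into $N=n^{p+2}$ equal intervals. Let $E_n$ be the event that some interval contains the abscissae of two of the points $P_1,\dots,P_n$. Then $\mathbf P(E_n)\le n^2/N=n^{-p}$.

Outside $E_n$, the function $C_n$ jumps at most once in each interval. So for every $s$, the value $C_n(s)$ is also taken at an endpoint of the interval containing $s$. On $E_n$ we use $0\le C_n\le n$. Hence

$$\sup_s|D_n(s)|\le\max_{0\le i\le N}|D_n(i/N)|+K_1n^\beta HN^{-1/4}+n\mathbf 1_{E_n}.$$

The last two terms are bounded in $L^p$, since $N\ge n^4$ and $\mathbf P(E_n)\le n^{-p}$. For any integer $q\ge p$, Proposition 3 gives

$$\Big\|\max_i|D_n(i/N)|\Big\|_p\le\Big(\sum_{i=0}^N\mathbf E|D_n(i/N)|^q\Big)^{1/q}\le(N+1)^{1/q}B_q\sqrt n.$$

Taking also $q\ge(p+2)/\varepsilon$ proves (2).

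By (2) and Markov's inequality,

$$\mathbf P\Big(\sup_s|D_n(s)|>n^{1/2+2\varepsilon}\Big)=O(n^{-p\varepsilon}).$$

This is summable for $p>1/\varepsilon$. As $\varepsilon$ is arbitrary, the Borel–Cantelli lemma gives (3).

Since $\beta>1/2$, it follows that $C_n/(K_1n^\beta)\to Z$ uniformly, almost surely. By bounded convergence,

$$\mathbf E\,\Phi\big(C_n/(K_1n^\beta)\big)\to\mathbf E\,\Phi(Z)$$

for every bounded measurable $\Phi:\mathcal D[0,1]\to\mathbb R$ that is continuous for the supremum norm. This is the asserted convergence in distribution. ∎

### Remarks

**Measurability.** The supremum norm makes $\mathcal D[0,1]$ nonseparable, so, as usual, "measurable" refers to the σ-field generated by the evaluations. Since the supremum in (3) is measurable and $Z$ is continuous, (3) also gives weak convergence in the sense of outer expectations. It likewise gives the version for the Skorokhod topology stated in [2].

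**Identification of the limit.** By continuity, (6) holds almost surely for all $s$ at once. This is the fixed-point equation of [1]. Let $Y$ be any càdlàg solution of that equation in distribution, with mean $h$ and $\sup_s\mathbf EY(s)^2<\infty$. Iterate the equation $k$ times, starting from independent copies of $Y$ in the cells of depth $k$. The result $Y_k$ has the law of $Y$. Given the cells, $Y_k(s)-Z_k(s)$ is a sum of independent centred terms. Since $\mathbf E\sum_jA_j^{2\beta}=\rho^2$,

$$\mathbf E\big(Y_k(s)-Z_k(s)\big)^2\le\rho^{2k}\sup_y\operatorname{Var}Y(y)\to0.$$

So $Y$ has the law of $Z$, which recovers the characterization in [1, Proposition 2].

**The worst query.** From (2),

$$\mathbf E\max_sC_n(s)=K_1n^\beta\,\mathbf E\max_sZ(s)+O(n^{1/2+\varepsilon}).$$

This adds an error term to the answer given in [1] to a question of Devroye.

## Appendix: proof of (1)

This is the classical generating function computation; compare [8]. Let $u_n=1+\int_0^1\mathbf EC_n(s)\,ds$.

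Integrating (11) over $s$ gives $2(1-a)$. So for a uniform query, $S$ is uniform and independent of the area of either crossed quadrant. That quadrant receives $k$ points with probability

$$\int_0^1\binom{n-1}ka^k(1-a)^{n-1-k}\,2(1-a)\,da=\frac{2(n-k)}{n(n+1)}.$$

Thus (4) gives $u_0=1$ and $n(n+1)u_n=4\sum_{k<n}(n-k)u_k$. For $G(z)=\sum_nu_nz^n$, this reads $(1-z)^2(zG)''=4G$. Substituting $G=(1-z)^{-\beta-1}F$ and using $(\beta+1)(\beta+2)=4$, we get

$$z(1-z)F''+(2+2\beta z)F'-\beta(\beta+1)F=0,\qquad F(0)=1.$$

So $F=\sum_kf_kz^k$ is the hypergeometric series ${}_2F_1(-\beta,-\beta-1;2;z)$. In particular $f_k=O(k^{-2\beta-4})$, and hence $\sum_kk|f_k|<\infty$.

The coefficient of $z^m$ in $(1-z)^{-\beta-1}$ is $m^\beta/\Gamma(\beta+1)+O(1)$. Also, $|\max(n-k,0)^\beta-n^\beta|\le k$ for all integers $k\ge0$. Therefore

$$u_n=\frac{F(1)}{\Gamma(\beta+1)}\,n^\beta+O(1).$$

Gauss's formula states that ${}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$ when $c>\max(0,a+b)$. It gives

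$$\frac{F(1)}{\Gamma(\beta+1)}=\frac{\Gamma(2\beta+3)}{\Gamma(\beta+1)\Gamma(\beta+2)\Gamma(\beta+3)}=\frac{2\,\Gamma(2\beta+2)}{(\beta+1)(\beta+2)\,\Gamma(\beta+1)^3}=\kappa.$$

This proves (1). ∎
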